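\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\Gr}[1][G]{\mathsf{#1}}
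\newcommand*{\s}{\mathsf s}
\newcommand*{\rg}{\mathsf r}
\newcommand*{\pr}{\mathsf{pr}}

\begin{document}
\title{Hilbert's fifth problem for groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend the structure theory of Gleason and Yamabe from locally
  compact groups to locally compact groupoids.  A second countable,
  locally compact Hausdorff groupoid with Haar system is Morita
  equivalent to a groupoid that is smooth along its range fibres if
  and only if it has no small subgroups.  These fibres may be chosen
  of dimension~\(d\) if and only if all isotropy groups have dimension
  at most~\(d\).  If there are small subgroups, then each unit lies in
  an open subgroupoid that has such a smooth model after we divide out
  an arbitrarily small normal bundle of compact groups.  No regularity
  is assumed for the object space, the orbits or the isotropy.

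  Principal bundles for the smooth models are automatically locally
  trivial.  Hence the pretopologies of open surjections and of locally
  split surjections give the same bibundle functors between them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A locally compact group without small subgroups is a Lie group.  Any
locally compact group has an open subgroup that becomes a Lie group
when we divide out a small compact normal subgroup.  These theorems of
Gleason and Yamabe \cite{Gleason,Yamabe}, together with the work of
Montgomery and Zippin~\cite{Montgomery-Zippin}, solve Hilbert's fifth
problem, and they reduce many questions about locally compact groups
to Lie theory.  This article proves the corresponding theorems for
locally compact groupoids.

Meyer and Zhu~\cite{Meyer-Zhu} explain how the theory of groupoids
depends on a pretopology, that is, on the class of maps allowed as
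range maps and bundle projections.  Open surjections give the class of
groupoids that operator algebraists work with.  Geometric methods need
much more: local sections to trivialise principal bundles, and
manifolds as fibres to differentiate.  So it is important to know when
a groupoid of the first kind is equivalent to one of the second kind.
In algebraic geometry, the analogous question is answered by Artin's
theorem that a stack with a flat presentation has a smooth
one~\cite{Artin}.

Two trivial examples show what can be expected.  Any space is a
groupoid with only identity arrows.  So we can only ask for smoothness
along the range fibres, with continuous dependence on the object.
Such groupoids are the \emph{continuous family groupoids} of
Paterson~\cite{Paterson}; they are the setting for pseudodifferential
operators and index theory on groupoids \cite{LMN,Paterson}.  Any
space is also a range fibre of its pair groupoid.  So we can only ask
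for smoothness up to Morita equivalence.

There is exactly one further obstruction.  We say that a groupoid has
\emph{no small subgroups} if each unit has a neighbourhood in the
arrow space that contains no non-trivial subgroup of any isotropy
group.  Our first main result is Theorem~\ref{the:Hilbert}:
\emph{a second countable, locally compact Hausdorff groupoid with Haar
  system is Morita equivalent to a continuous family groupoid if and
  only if it has no small subgroups.}  A Haar system is necessary for
the conclusion.  It is not enough to assume that the isotropy groups
are Lie groups.  Our second main result,
Theorem~\ref{the:Gleason-Yamabe}, allows small subgroups: \emph{each
  unit lies in an open subgroupoid whose quotient by an arbitrarily
  small normal bundle of compact groups is Morita equivalent to a
  continuous family groupoid.}

Hilbert's fifth problem for groupoids is raised by Ra\'zny, who solves
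it for transitive groupoids over a smooth manifold
\cite{Razny:Generalization,Razny:Solution}.  There all isotropy groups
are isomorphic, and the slice theorem of Palais~\cite{Palais} reduces
the problem to one group.  The difficulty in general is that the
isotropy jumps.  A Lie group of positive dimension may be a limit of
discrete isotropy groups, or of free orbits that are totally
disconnected.  The manifolds that we need are then not present in the
groupoid.  Convergent sequences of groups have been studied using the
theory of approximate groups of Hrushovski~\cite{Hrushovski} and
Breuillard, Green and Tao~\cite{BGT}.  In particular,
N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora~\cite{NSZ}
construct maximal small subgroups and prove semicontinuity of the
dimension for such sequences (see also~\cite{Zamora}).  These are the
closest precursors of Theorem~\ref{the:Gleason-Yamabe} and
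Corollary~\ref{cor:semicontinuous}.  We use the theorems of Gleason,
Yamabe and Palais for one isotropy group at a time, and we do not use
approximate groups.

\smallskip

The article is organised as follows.

Section~\ref{sec:families} recalls families of manifolds and shows how
they descend along open maps.  As a result, a groupoid has a smooth
model as soon as it acts freely and properly on a family of manifolds
with non-empty fibres.  Section~\ref{sec:small} shows that small
subgroups obstruct this.

Section~\ref{sec:existence} is the core of the article.  It extends
the translation action of one isotropy group on a Lie quotient to a
proper action of the whole groupoid on a family of manifolds.  We
embed the Lie group into a space of functions on a range fibre.  Then
we write down a non-linear integral equation that is invariant under
the groupoid and that cuts out this Lie group transversally.  Its
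solutions over nearby objects are the manifolds we want.  The method
has several sources.  Embeddings into function spaces are used by
Fukaya~\cite{Fukaya} to study collapsing manifolds, averaging is used
by Grove, Karcher and Ruh~\cite{GKR} to correct almost homomorphisms
of compact groups, and we remove a cokernel by adding parameters, as
in the Lyapunov--Schmidt reduction.

Section~\ref{sec:structure} deduces the two main results.  It also
treats locally Euclidean groupoids and characterises the groupoids
that are equivalent to \'etale ones.  Finally, it extends the slice
theorem for free actions to continuous family groupoids and describes
our result as an equivalence of bicategories.
Section~\ref{sec:examples} contains examples and an application to
bundles of Lie groups.

\smallskip

A \emph{space} means a second countable, locally compact Hausdorff
space; otherwise we say ``topological space.''  Maps are continuous.
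A \emph{groupoid}~\(\Gr\) has spaces of objects~\(\Gr^0\) and
arrows~\(\Gr^1\) and open range and source maps \(\rg\) and~\(\s\).
We write \(\Gr^x\defeq\rg^{-1}(x)\) and
\(\Gr^x_x\defeq\Gr^x\cap\s^{-1}(x)\) for \(x\in\Gr^0\).  Anchor maps
of left actions are denoted by~\(\rg\).  For the pretopology of open
surjections, the principal bundles are the free and proper actions
\cite[Section~9.2.6]{Meyer-Zhu}, and their orbit spaces are again
spaces.  Two groupoids are \emph{equivalent} if there is a bibundle
equivalence between them for this pretopology; this is the notion of
Muhly, Renault and Williams~\cite{MRW}.

\section{Families of manifolds}
\label{sec:families}

Let~\(Y\) be a space.  A function on an open subset of
\(Y\times\R^n\) is called \emph{smooth} if its partial derivatives of
all orders \(\ge0\) in the direction of~\(\R^n\) exist and are jointly
continuous.

\begin{definition}[compare \cite{Paterson}]
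  A map of spaces \(\pi\colon X\to Y\) is \emph{locally Euclidean}
  if~\(X\) is covered by open subsets~\(O\) with open embeddings
  \((\pi,F)\colon O\to Y\times\R^n\), called \emph{charts}.  A
  \emph{family} (of manifolds) over~\(Y\) is such a map with a maximal
  atlas of charts whose coordinate changes are smooth.  The
  number~\(n\) may depend on the chart.  The family has
  \emph{dimension~\(d\)} if \(n=d\) for all charts.
\end{definition}

Pull-backs and open subsets of families are families.  A map between
two families that lifts a map between their bases is \emph{smooth} if
it is smooth in charts.  Derivatives are always taken along the
fibres.  If \(F\colon X\to\R^n\) is smooth and has invertible
derivative at some point, then \((\pi,F)\) is a chart near that point
by the Inverse Function Theorem with parameters.

\subsection{Descent along open maps}

\begin{remark}
  \label{rem:smooth_local}
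  Let \(\pi\colon X\to Y\) be a family and let \(f\colon Y'\to Y\) be
  an open or a proper surjection.  All pull-backs of~\(f\) are
  quotient maps.  Applying this to partial derivatives, we see that a
  map defined on~\(X\) is smooth if its composite with
  \(Y'\times_Y X\to X\) is smooth.  If~\(f\) is any open map, it
  suffices to test on an open subset \(X'\subseteq Y'\times_Y X\) that
  maps onto~\(X\).  Indeed, \(X\) is then covered by open sets~\(O\)
  for which there is an open \(V\subseteq Y'\) with
  \(\pi(O)\subseteq f(V)\) and \(V\times_Y O\subseteq X'\), and we may
  use the open surjection \(V\to f(V)\).
\end{remark}

\begin{lemma}
  \label{lem:descent}
  Let \(f\colon Y'\to Y\) be an open map of spaces, \(X\) a Hausdorff
  topological space and \(\pi\colon X\to Y\) a map.  Let
  \(X'\subseteq Y'\times_Y X\) be an open subset with
  \(\pr_2(X')=X\), and let \(\pr_1\colon X'\to Y'\) be a family.
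  Assume that for each \(z\in X'\) there is a map \(F\colon X\to\R^n\)
  such that \(F\circ\pr_2\) is smooth on~\(X'\) and has invertible
  derivative at~\(z\).  Then~\(X\) is a family over~\(Y\) in such a way
  that~\(X'\) is an open subfamily of its pull-back.
\end{lemma}

\begin{proof}
  Let \(z=(y',x)\) and choose~\(F\) for~\(z\).  There are open
  neighbourhoods \(V\) of~\(y'\) and~\(O\) of~\(x\) such that
  \(V\times_Y O\subseteq X'\) and \((\pr_1,F\circ\pr_2)\) is a chart
  on \(V\times_Y O\).  Since \(f(V)\) is open, we may assume
  \(\pi(O)\subseteq f(V)\).  This chart is the pull-back of
  \((\pi,F)\colon O\to f(V)\times\R^n\) along the open surjection
  \(V\to f(V)\).  Hence \((\pi,F)\) is injective and open on~\(O\).
  If \(\tilde F\) is any function on~\(X\) for which
  \(\tilde F\circ\pr_2\) is smooth on~\(X'\), then~\(\tilde F\) is
  smooth in the chart \((\pi,F)\) by Remark~\ref{rem:smooth_local}.
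  So the charts obtained for different~\(z\) are compatible.  They
  cover~\(X\), and their pull-backs give charts of~\(X'\) near each of
  its points.  The charts show that~\(X\) is locally compact.  It is
  second countable because \(X'\to X\) is an open surjection.
\end{proof}

\subsection{Smooth actions}

\begin{definition}
  A \emph{\(\Gr\)-manifold} is a family \(\rg\colon M\to\Gr^0\) with a
  \(\Gr\)-action for which the multiplication
  \(\Gr^1\times_{\s,\Gr^0,\rg}M\to M\) is smooth; its domain is viewed
  as a family over~\(\Gr^1\).  A \emph{continuous family groupoid} is
  a groupoid~\(\Gr\) with a family structure on
  \(\rg\colon\Gr^1\to\Gr^0\) that makes~\(\Gr^1\) a \(\Gr\)-manifold
  for left multiplication.  Its \emph{dimension} is that of this
  family.  A groupoid is \emph{locally Euclidean} if its range map is.
\end{definition}

We recover Paterson's definition~\cite{Paterson} by transporting the
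family structure to the source map with the inversion.  The only
difference is that we allow the dimension to be zero or to vary.  The
continuous family groupoids of dimension~\(0\) are the \'etale
groupoids.

A \emph{Haar system} on~\(\Gr\) consists of Radon
measures~\(\lambda^x\) with support~\(\Gr^x\), such that
\(g\cdot\lambda^{\s(g)}=\lambda^{\rg(g)}\) for all \(g\in\Gr^1\) and
\(x\mapsto\int\varphi\,d\lambda^x\) is continuous for all
\(\varphi\in C_c(\Gr^1)\).  We shall use two standard consequences
without comment.  First, \(\sup_x\lambda^x(Q)<\infty\) for
compact~\(Q\).  Secondly, let \(\pi\colon X\to\Gr^0\) be a map of
spaces and let~\(k\) be a continuous function on
\(X\times_{\pi,\Gr^0,\rg}\Gr^1\) whose support is proper over~\(X\);
then \(z\mapsto\int k(z,g)\,d\lambda^{\pi(z)}(g)\) is continuous.

A continuous family groupoid has a Haar system~\cite{Paterson}: choose
a continuous positive density on the tangent spaces of the range
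fibres along the units and extend it by left translation.  The
existence of a Haar system is invariant under equivalence by
\cite[Theorem~2.1]{Williams}.  So only groupoids with a Haar system
can be equivalent to continuous family groupoids.

\begin{proposition}
  \label{pro:associated}
  Let~\(\Gr\) be a groupoid with Haar system that acts freely and
  properly on a space~\(P\), and let~\(M\) be a \(\Gr\)-manifold.
  Then \(\Gr\backslash(P\times_{\Gr^0}M)\) is a family over
  \(\Gr\backslash P\), whose pull-back to~\(P\) is the family
  \(P\times_{\Gr^0}M\).
\end{proposition}

\begin{proof}
  The diagonal action on \(P\times_{\Gr^0}M\) is free and proper.  The
  projection to~\(P\) is a \(\Gr\)-map between principal bundles, so
  it is the pull-back of the induced map of orbit spaces along the
  open surjection \(P\to\Gr\backslash P\)
  \cite[Section~5.2]{Meyer-Zhu}.  By Lemma~\ref{lem:descent}, it
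  suffices to find a \(\Gr\)-invariant smooth function on
  \(P\times_{\Gr^0}M\) with invertible derivative at a given point
  \((p_0,m_0)\).

  Multiplying a chart by a cut-off function gives a smooth function
  \(F_0\colon M\to\R^n\) with invertible derivative at~\(m_0\).  For
  \(c\in C_c(P)\) with \(c\ge0\) and \(c(p_0)>0\), let
  \[
  F(p,m)\defeq\int c(g^{-1}p)\,F_0(g^{-1}m)\,d\lambda^{\rg(p)}(g).
  \]
  If~\(p\) stays in a compact set, then only a compact set of~\(g\)
  contributes because the action is proper.  So we may differentiate
  under the integral, and~\(F\) is smooth.  It is invariant
  because~\(\lambda\) is.  Its derivative at \((p_0,m_0)\) is
  \(\int c(g^{-1}p_0)A(g)\,d\lambda^{\rg(p_0)}(g)\), where~\(A(g)\) is
  the derivative of \(m\mapsto F_0(g^{-1}m)\) at~\(m_0\).  For~\(g\)
  near \(1_{\rg(p_0)}\), the maps~\(A(g)\) lie in a closed convex set
  of invertible linear maps.  The map \(g\mapsto g^{-1}p_0\) is a
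  homeomorphism from \(\Gr^{\rg(p_0)}\) onto its image.  So only
  such~\(g\) contribute if the support of~\(c\) is small enough, and
  then the derivative is invertible.
\end{proof}

\begin{corollary}
  \label{cor:model}
  Let~\(\Gr\) be a groupoid with Haar system and let~\(M\) be a free
  and proper \(\Gr\)-manifold with surjective anchor map.
  Then~\(\Gr\) is equivalent to a continuous family groupoid, which
  has dimension~\(d\) if~\(M\) has.
\end{corollary}

\begin{proof}
  Let \(\Gr[K]^0\defeq\Gr\backslash M\) and
  \(\Gr[K]^1\defeq\Gr\backslash(M\times_{\Gr^0}M)\), with
  \(\rg[m_1,m_2]=[m_1]\), \(\s[m_1,m_2]=[m_2]\) and
  \([m_1,m_2]\cdot[m_2,m_3]=[m_1,m_3]\).  Since the anchor map
  of~\(M\) is an open surjection, \(\Gr[K]\) is a groupoid and~\(M\)
  is an equivalence between \(\Gr\) and~\(\Gr[K]\) (see~\cite{MRW} or
  \cite[Section~7.4]{Meyer-Zhu}).  Proposition~\ref{pro:associated}
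  for \(P=M\) makes the range map of~\(\Gr[K]\) a family.  Pull the
  family of composable pairs back along
  \(M\times_{\Gr^0}M\to\Gr[K]^1\).  The multiplication becomes
  \((m_1,m_2,m_3)\mapsto[m_1,m_3]\), with~\(m_3\) as the fibre
  variable.  This is smooth.  So the multiplication is smooth by
  Remark~\ref{rem:smooth_local}.
\end{proof}

\section{Small subgroups}
\label{sec:small}

\begin{definition}
  A \emph{subgroup} of a groupoid~\(\Gr\) is a subgroup
  of~\(\Gr^y_y\) for some \(y\in\Gr^0\).  The groupoid has \emph{no
    small subgroups} if each unit~\(1_x\) has a neighbourhood
  in~\(\Gr^1\) that contains no non-trivial subgroup of~\(\Gr\).
\end{definition}

The condition at~\(1_x\) involves the isotropy groups of all objects
near~\(x\).  For a single group, we shall use the following theorem.

\begin{theorem}[Gleason--Yamabe \cite{Gleason,Yamabe}, see also \cite{Tao}]
  \label{the:GY_groups}
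  Let~\(V\) be a neighbourhood of~\(1\) in a locally compact group.
  There are an open subgroup~\(H\) and a compact normal subgroup~\(N\)
  of~\(H\) with \(N\subseteq V\) such that \(H/N\) is a Lie group.  In
  particular, a locally compact group with no small subgroups is a Lie
  group.
\end{theorem}

\begin{lemma}
  \label{lem:NSS_invariant}
  Let \(\Gr\) and~\(\Gr[K]\) be equivalent.  Each isotropy group
  of~\(\Gr\) is isomorphic to one of~\(\Gr[K]\).  If~\(\Gr[K]\) has no
  small subgroups, then neither has~\(\Gr\).
\end{lemma}

\begin{proof}
  Let~\(X\) be a bibundle equivalence.  For \(z\in X\) and
  \(g\in\Gr^{\rg(z)}_{\rg(z)}\), define \(\theta(g,z)\in\Gr[K]^1\) by
  \(g\cdot z=z\cdot\theta(g,z)\).  The map~\(\theta\) is continuous,
  and \(g\mapsto\theta(g,z)\) is an isomorphism of topological groups
  onto the isotropy group of~\(\s(z)\).  Let \(x\in\Gr^0\) and
  choose~\(z\) with \(\rg(z)=x\).  Let~\(V'\) be a neighbourhood of
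  \(\theta(1_x,z)=1_{\s(z)}\) without non-trivial subgroups.  There
  are open neighbourhoods \(V\) of~\(1_x\) and~\(O\) of~\(z\) such
  that \(\theta\) maps the pairs in \(V\times O\) into~\(V'\).  Then
  \(V\cap\rg^{-1}(\rg(O))\) is an open neighbourhood of~\(1_x\)
  without non-trivial subgroups.
\end{proof}

\begin{proposition}
  \label{pro:Euclidean_NSS}
  Let~\(\Gr[K]\) be a continuous family groupoid, or a locally
  Euclidean groupoid whose isotropy groups are Lie groups.
  Then~\(\Gr[K]\) has no small subgroups.
\end{proposition}

The second case uses the classical degree argument for Newman's
theorem on periodic maps \cite{Dress,Newman}.

\begin{proof}
  Let \(B_t\subseteq\R^n\) be the open ball of radius~\(t\).  After a
  translation and a rescaling, a chart identifies a neighbourhood
  of~\(1_x\) with \(U\times B_2\), so that~\(1_y\) corresponds to
  \((y,0)\).  For~\(k\) near~\(1_x\), left multiplication by~\(k\)
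  maps \(\{\s(k)\}\times\bar B_1\) into \(\{\rg(k)\}\times B_2\) by
  some embedding~\(\varphi_k\).  Choose a compact neighbourhood~\(V\)
  of~\(1_x\) such that \(\abs{\varphi_k(p)-p}<1/4\) for \(k\in V\),
  \(p\in\bar B_1\).  In the first case, we also arrange
  \(\norm{D\varphi_k(p)-1}\le1/2\).  Let \(\Gamma\subseteq V\) be a
  subgroup.

  In the first case, let \(k\in\Gamma\) and let
  \(p_j\defeq\varphi_{k^j}(0)\in B_{1/4}\) be the coordinate
  of~\(k^j\).  Then
  \(p_{j+1}-p_j=\varphi_{k^j}(p_1)-\varphi_{k^j}(0)\) differs
  from~\(p_1\) by at most \(\abs{p_1}/2\).  So
  \(\abs{p_j}\ge j\abs{p_1}/2\) for all \(j\in\N\).  This forces
  \(p_1=0\), that is, \(k\) is a unit.

  In the second case, the closure of~\(\Gamma\) is a compact Lie group
  contained in~\(V\).  If it is non-trivial, we may replace~\(\Gamma\)
  by a non-trivial finite group.  Let~\(a\) be the average of the
  maps~\(\varphi_k\) for \(k\in\Gamma\).  Since
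  \(\abs{a(p)-p}<1/4\), the map~\(a\) has degree~\(1\) over~\(0\), and
  its zeros lie in~\(B_{1/4}\).  Similarly, each~\(\varphi_k\) has
  degree~\(1\) and so preserves the orientation.  The group~\(\Gamma\)
  acts freely on the open set
  \(O\defeq\bigcup_{k\in\Gamma}\varphi_k(B_{1/2})\subseteq B_1\),
  which contains the compact set \(a^{-1}(0)\).  The map \(a|_O\)
  factors through the covering of oriented manifolds
  \(O\to\Gamma\backslash O\).  So its degree over~\(0\) is divisible
  by the order of~\(\Gamma\), a contradiction.
\end{proof}

\section{Proper actions on families of manifolds}
\label{sec:existence}

\begin{theorem}
  \label{the:existence}
  Let~\(\Gr\) be a groupoid with Haar system and \(x\in\Gr^0\).  Let
  \(H\subseteq\Gr^x_x\) be an open subgroup and let~\(N\) be a compact
  normal subgroup of~\(H\) such that \(L\defeq H/N\) is a Lie group of
  dimension~\(n\).  Then there are a proper \(\Gr\)-manifold~\(M\) of
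  dimension~\(n\) and a point \(m_0\in M\) with \(\rg(m_0)=x\) whose
  stabiliser is~\(N\).
\end{theorem}

We fix these data and prove the theorem in five steps, one in each
subsection.  Let \(W\defeq\R\times\R^n\) and \(e\defeq(1,0)\in W\).
We write \(w'\in\R^n\) for the second component of \(w\in W\), and
similarly for \(W\)-valued functions.

\subsection{A bundle of Banach spaces}

Let \(\pi\colon X\to Y\) be a map of spaces and \(\varphi\in C_0(X)\).
The image under~\(\pi\) of the set where \(\abs\varphi\ge\epsilon\) is
compact for \(\epsilon>0\).  Hence
\begin{equation}
  \label{eq:usc}
  y\mapsto\norm{\varphi|_{\pi^{-1}(y)}}_\infty
  \quad\text{is upper semicontinuous.}
\end{equation}

Let \(E_y\defeq C_0(\Gr^y,W)\) with the supremum norm and let
\(E\defeq\bigsqcup_{y\in\Gr^0}E_y\).  Each \(\xi\in E_y\) is the
restriction~\(\varphi_y\) of some \(\varphi\in C_0(\Gr^1,W)\).  We
give~\(E\) the topology generated by the tubes
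\[
\{\eta\in E_v\mid v\in O,\ \norm{\eta-\varphi_v}<\epsilon\}
\]
for open \(O\subseteq\Gr^0\), \(\varphi\in C_0(\Gr^1,W)\) and
\(\epsilon>0\).  By~\eqref{eq:usc}, the tubes around any one
extension~\(\varphi\) of \(\xi\in E_y\) give a neighbourhood basis
at~\(\xi\).  So~\(E\) is first countable, and a sequence
\(\xi_i\in E_{y_i}\) converges to~\(\xi\) if and only if \(y_i\to y\)
and \(\norm{\xi_i-\varphi_{y_i}}\to0\).  It follows that the
evaluation map \(E\times_{\Gr^0,\rg}\Gr^1\to W\) is continuous.  So is
the function \(E_y\ni\xi\mapsto\int\psi(h)\xi(h)\,d\lambda^y(h)\)
on~\(E\) for any \(\psi\in C_c(\Gr^1,\Hom(W,\R^n))\).  Let~\(\Gr\) act
on~\(E\) by \((g\xi)(h)\defeq\xi(g^{-1}h)\).

\begin{lemma}
  \label{lem:E}
  The topological space~\(E\) is Hausdorff and the action is
  continuous.  If \(\xi_i\to\xi\neq0\) and \((g_i\xi_i)\) converges,
  then \((g_i)\) has a convergent subsequence.
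\end{lemma}

\begin{proof}
  Let \(\xi_i\in E_{y_i}\) converge to \(\xi\in E_y\).  Since~\(\rg\)
  is open, each \(h\in\Gr^y\) is the limit of a sequence
  \(h_i\in\Gr^{y_i}\), and then \(\xi(h)=\lim\xi_i(h_i)\).  So limits
  are unique.

  Let also \(g_i\to g\) with \(\s(g_i)=y_i\), and let \(\varphi\)
  and~\(\psi\) extend \(\xi\) and~\(g\xi\).  Then
  \[
  \norm{g_i\xi_i-\psi_{\rg(g_i)}}
  \le\norm{\xi_i-\varphi_{y_i}}
  +\sup_{h\in\Gr^{\rg(g_i)}}\abs{\varphi(g_i^{-1}h)-\psi(h)}.
  \]
  The function \((k,h)\mapsto\varphi(k^{-1}h)-\psi(h)\), with~\(k\) in
  the compact set \(\{g,g_1,g_2,\dotsc\}\), vanishes at infinity and
  for \(k=g\).  So the supremum tends to~\(0\) by~\eqref{eq:usc}, and
  the action is continuous.

  Finally, assume instead that \(\xi\neq0\) and that \((g_i\xi_i)\)
  converges.  Let~\(\psi\) extend its limit.  Choose \(h_i\to h\) as
  above with \(\xi(h)\neq0\).  Since
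  \((g_i\xi_i)(g_ih_i)=\xi_i(h_i)\), we get
  \(\abs{\psi(g_ih_i)}\ge\abs{\xi(h)}/2\) for large~\(i\).  So
  \((g_ih_i)\) has a convergent subsequence, and hence so
  has~\((g_i)\).
\end{proof}

\subsection{Embedding the Lie group}

The closed subgroup~\(H\) of~\(\Gr^x_x\) acts freely and properly
on~\(\Gr^x\) by left multiplication.  So~\(L\) acts freely and
properly on the space \(N\backslash\Gr^x\).  A free and proper action
of a Lie group on a locally compact Hausdorff space is a locally
trivial principal bundle by the slice theorem of
Palais~\cite{Palais}.  Hence there are an \(H\)-invariant open
neighbourhood \(\Omega\subseteq\Gr^x\) of~\(1_x\) and an
\(H\)-equivariant map
\[
\tau\colon\Omega\to L,\qquad\tau(1_x)=1.
\]
Since~\(H\) is open in~\(\Gr^x_x\), there is an open
neighbourhood~\(\Omega_0\) of~\(1_x\) in~\(\Gr^x\) with
\(\Omega_0\Omega_0^{-1}\subseteq H\).  Intersecting \(\Omega\) with
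\(H\Omega_0\), we arrange that
\begin{equation}
  \label{eq:Omega}
  g_2g_1^{-1}\in H\qquad
  \text{for all }g_1,g_2\in\Omega\text{ with }\s(g_1)=\s(g_2).
\end{equation}
In particular, \(\Omega\cap\Gr^x_x=H\).  The map
\(\Omega\to L\times H\backslash\Omega\), \(h\mapsto(\tau(h),Hh)\), is
the orbit map for the compact group~\(N\), so it is proper.

Identify the Lie algebra of~\(L\) with~\(\R^n\) so that \(\exp\) is a
diffeomorphism from the ball of radius~\(2\) onto an open subset.
Choose a smooth function~\(\beta\) with compact support in this ball
and with \(\beta(p)=1\) for \(\abs p\le1\).  Define
\(f\in C_c^\infty(L,W)\) by \(f(\exp p)\defeq\beta(p)\cdot(1,p)\) for
\(\abs p<2\) and \(f=0\) elsewhere.  Then \(f(l)=e\) only for \(l=1\).
Let~\(b\) be the pull-back to~\(\Omega\) of a function in
\(C_c(H\backslash\Omega)\) that is~\(1\) near the orbit of~\(1_x\).
For \(l\in L\) and \(h\in\Gr^x\), let
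\[
\xi_l(h)\defeq
\begin{cases}
  b(h)\,f(\tau(h)^{-1}l)&\text{if }h\in\Omega,\\
  0&\text{otherwise.}
\end{cases}
\]
For~\(l\) in a compact set, these functions are supported in a common
compact subset of~\(\Omega\).  All their \(l\)-derivatives are
continuous in \((l,h)\).  So \(l\mapsto\xi_l\) is a smooth map
\(L\to E_x\).  It satisfies \(\gamma\xi_l=\xi_{\gamma l}\) for
\(\gamma\in H\).  Since \(\Omega\cap\Gr^x_x=H\) and \(b=1\) on~\(H\),
\begin{equation}
  \label{eq:peak}
  \{g\in\Gr^x_x\mid\xi_1(g)=e\}=N.
\end{equation}

Choose a compact neighbourhood \(C\subseteq\Omega\) of~\(N\) on which
\(b=1\) and on which \(\tau(g)^{-1}\) lies in the image of the open
unit ball under \(\exp\).  For~\(l\) in some neighbourhood of~\(1\),
we may read off~\(l\) from the value of~\(\xi_l\) at any point
of~\(C\):
\begin{equation}
  \label{eq:read_off}
  \tau(g)\exp(\xi_l'(g))=l\qquad\text{for all }g\in C.
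\end{equation}

\subsection{An invariant equation}

Given \(\xi\in E_x\) near~\(\xi_1\), each \(g\in C\) proposes an
element \(l\in L\) by the left hand side of~\eqref{eq:read_off}.  We
are going to average the resulting functions~\(\xi_l\) over~\(g\).
The next lemma expresses this in a form that makes sense over all
objects.

\begin{lemma}
  \label{lem:kernel}
  There are a compact set \(S\subseteq\Gr^1\) and a smooth function
  \(\kappa\colon\Gr^1\times\R^{2n}\to W\) that vanishes outside
  \(S\times\R^{2n}\) and satisfies
  \begin{equation}
    \label{eq:kernel}
    \kappa(g^{-1}h,p,t)=\xi_{\tau(g)\exp(p)\exp(t)}(h)
  \end{equation}
  for all \(g\in C\), \(h\in\Gr^x\) and \(p,t\in\R^n\) with
  \(\abs p,\abs t\le1\).
\end{lemma}

\begin{proof}
  Multiply the right hand side of~\eqref{eq:kernel} by a compactly
  supported smooth function of \((p,t)\) that is~\(1\) for
  \(\abs p,\abs t\le1\).  This gives a continuous, compactly supported
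  map from \(C\times\Gr^x\) to the Fr\'echet space
  \(C^\infty(\R^{2n},W)\).  The map \((g,h)\mapsto g^{-1}h\) is a
  proper surjection from \(C\times\Gr^x\) onto the closed subset
  \(\rg^{-1}(\s(C))\) of~\(\Gr^1\).  If
  \(g_1^{-1}h_1=g_2^{-1}h_2\), then
  \(\gamma\defeq g_2g_1^{-1}\in H\) by~\eqref{eq:Omega}, and
  \(h_2=\gamma h_1\) and \(\tau(g_2)=\gamma\tau(g_1)\).  Since
  \(\xi_{\gamma l}(\gamma h)=\xi_l(h)\), our map takes the same value
  at \((g_1,h_1)\) and \((g_2,h_2)\).  So it descends to a continuous,
  compactly supported map on \(\rg^{-1}(\s(C))\).  A map from a closed
  subset of a metrisable space to a locally convex space has a
  continuous extension by Dugundji's theorem~\cite{Dugundji}.  Extend
  it to~\(\Gr^1\) and multiply by a function in \(C_c(\Gr^1)\) that
  is~\(1\) on the original support.
\end{proof}

Next we choose the weights for the average.  Consider the compact sets
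\[
\{g\in\Gr^x\mid\s(g)\in Y_0,\ \abs{\xi_1(g)-e}\le2\delta\}
\]
for compact neighbourhoods~\(Y_0\) of~\(x\) and \(0<\delta<1/4\).
Their intersection is~\(N\) by~\eqref{eq:peak}.  So we may fix
\(Y_0\) and~\(\delta\) for which this set is contained in~\(C\).  Let
\(c\colon\Gr^0\times W\to[0,\infty)\) be a smooth function with
\(c(x,e)>0\) whose support is contained in
\(Y_0\times\{w\mid\abs{w-e}<\delta\}\).  For \(\xi\in E_y\), the
function \(g\mapsto c(\s(g),\xi(g))\) on~\(\Gr^y\) has compact
support.  Let
\[
\mu(\xi)\defeq\int c(\s(g),\xi(g))\,d\lambda^y(g).
\]
If \(\mu(\xi)>0\) and \(t\in\R^n\), define \(T(\xi,t)\in E_y\) by
\begin{equation}
  \label{eq:T}
  T(\xi,t)(h)\defeq\frac1{\mu(\xi)}
  \int c(\s(g),\xi(g))\,\kappa(g^{-1}h,\xi'(g),t)\,d\lambda^y(g).
\end{equation}
Neither \(\s(g)\) nor \(g^{-1}h\) changes if we multiply \(g\)
and~\(h\) on the left by the same arrow.  Hence
\(\mu(\gamma\xi)=\mu(\xi)\) and \(T(\gamma\xi,t)=\gamma T(\xi,t)\) for
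all \(\gamma\in\Gr^1\) with \(\s(\gamma)=y\).  So
\[
Z\defeq\{(\xi,t)\in E\times\R^n\mid\mu(\xi)>0,\ T(\xi,t)=\xi\}
\]
is a \(\Gr\)-invariant subspace of \(E\times\R^n\), where~\(\Gr\) does
not move~\(t\).  The manifold~\(M\) will be a part of~\(Z\).  The
variable~\(t\) serves to make the linearised equation surjective.  As
a coordinate on~\(Z\), we shall use the continuous, fibrewise linear
map
\[
\ell\colon E\to\R^n,\qquad\ell\xi\defeq\xi'(1_y)
\quad\text{for }\xi\in E_y.
\]
Let \(J\colon\R^n\to E_x\) be the derivative of
\(p\mapsto\xi_{\exp p}\) at~\(0\).  It has the form
\((Jq)(h)=j(h)q\) with \(j\in C_c(\Gr^x,\Hom(\R^n,W))\).

\begin{lemma}
  \label{lem:linearisation}
  We have \(m_0\defeq(\xi_1,0)\in Z\) and \(\ell\xi_1=0\).  There is
  \(a\in C_c(\Gr^x,\Hom(W,\R^n))\) such that the derivative
  at~\(m_0\) of the restriction of~\(T\) to \(E_x\times\R^n\) is
  \[
  (\eta,u)\mapsto J(\Lambda\eta+u),\qquad
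  \Lambda\eta\defeq\int a(g)\eta(g)\,d\lambda^x(g).
  \]
  Furthermore, \(\Lambda J=1\) and \(\ell J=1\).
\end{lemma}

\begin{proof}
  Since \(\xi_{\exp p}(1_x)=(1,p)\) for small~\(p\), we have
  \(\ell\xi_1=0\) and \(\ell J=1\).  We have \(\mu(\xi_1)>0\) because
  \(c(x,e)>0\) and~\(\lambda^x\) has full support.  Let
  \(w_\xi(g)\defeq c(\s(g),\xi(g))/\mu(\xi)\) for \(\xi\in E_x\)
  near~\(\xi_1\).  If \(\norm{\xi-\xi_1}<\delta\) and
  \(w_\xi(g)\neq0\), then \(g\in C\) and \(\abs{\xi'(g)}<1\) by the
  choice of~\(c\).  The integral of~\(w_\xi\) is~\(1\).
  So~\eqref{eq:kernel} gives
  \[
  T(\xi,t)-\xi_1=\int_C
  \bigl(\xi_{\tau(g)\exp(\xi'(g))\exp(t)}-\xi_1\bigr)\,
  w_\xi(g)\,d\lambda^x(g)
  \]
  for \((\xi,t)\) near~\(m_0\).  The bracket vanishes at~\(m_0\) for
  all \(g\in C\) by~\eqref{eq:read_off}.  Thus \(m_0\in Z\), and the
  variation of~\(w_\xi\) does not contribute to the derivative.  For
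  \(g\in C\), let \(A(g)\colon\R^n\to T_1L=\R^n\) be the derivative of
  \(p\mapsto\tau(g)\exp(p)\) at \(p=\xi_1'(g)\).  The derivative of
  the bracket is \((\eta,u)\mapsto J(A(g)\eta'(g)+u)\).  This gives
  the formula in the statement with
  \(a(g)w\defeq w_{\xi_1}(g)A(g)w'\).  Differentiating
  \eqref{eq:read_off} at \(l=1\) gives \(A(g)(Jq)'(g)=q\) for all
  \(g\in C\).  Hence \(\Lambda J=1\).
\end{proof}

\subsection{Solutions over nearby objects}

Extend \(\xi_1\), \(j\) and~\(a\) to continuous functions with compact
support on~\(\Gr^1\), and call the first extension~\(\sigma\).  The
other two define operators \(J_y\colon\R^n\to E_y\) and
\(\Lambda_y\colon E_y\to\R^n\) for all \(y\in\Gr^0\).  These are
uniformly bounded.  The matrices \(\ell J_y\) and \(\Lambda_yJ_y\)
depend continuously on~\(y\), so they tend to~\(1\) for \(y\to x\).
Let \(z_y\defeq(\sigma_y,0)\in E_y\times\R^n\); we use the maximum
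norm on such products.  For a compact subset \(Y\subseteq\Gr^0\), let
\[
\mathcal E_Y\defeq C_0(\rg^{-1}(Y),W)\times C(Y,\R^n).
\]
An element of this Banach space restricts to an element of
\(E_y\times\R^n\) for each \(y\in Y\), and its norm is the supremum of
the norms of these restrictions.

\begin{lemma}
  \label{lem:estimates}
  There is \(\rho_0>0\) such that the following holds for all
  sufficiently small compact neighbourhoods~\(Y\) of~\(x\):
  \begin{enumerate}
  \item For \(y\in Y\), the map~\(T\) is defined and smooth on the
    \(\rho_0\)-ball around~\(z_y\) in \(E_y\times\R^n\).  Its
    derivatives of each order are bounded there, uniformly in~\(y\).
  \item These maps combine to a smooth map from the \(\rho_0\)-ball
    around \((\sigma,0)\) in~\(\mathcal E_Y\) to
    \(C_0(\rg^{-1}(Y),W)\).
  \item Let \(T^0_y(\eta,u)\defeq J_y(\Lambda_y\eta+u)\).  Then
    \(\norm{T(z_y)-\sigma_y}\to0\) and \(\norm{DT(z_y)-T^0_y}\to0\)
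    for \(y\to x\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The set \(Q\defeq\{g\in\Gr^1\mid\abs{\sigma(g)}\ge1/2\}\) is
  compact.  If \(\norm{\xi-\sigma_y}<1/4\), then only \(g\in Q\)
  contribute to \(\mu(\xi)\) and to~\eqref{eq:T}, and the integrand
  in~\eqref{eq:T} vanishes for~\(h\) outside the compact set~\(QS\).
  The functions \(c(\s(g),w)\) and \(\kappa(g^{-1}h,w',t)\) and all
  their derivatives in \((w,t)\) are continuous.  So they are bounded
  for \(g\in Q\), \(h\in QS\) and bounded \((w,t)\).  The numbers
  \(\lambda^y(Q)\) are bounded as well.  By Taylor's formula,
  \(\mu\) and the integral in~\eqref{eq:T} are smooth functions of
  \((\xi,t)\) on the \(1/4\)-ball around~\(z_y\), with bounds on all
  derivatives that do not depend on~\(y\).  The derivatives are
  computed under the integral sign.  If we insert elements
  of~\(\mathcal E_Y\), then all these integrals are continuous in
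  \(y\) and~\(h\) because the Haar system is continuous.  So the same
  estimates give smoothness on the \(1/4\)-ball in~\(\mathcal E_Y\).

  The function \(y\mapsto\mu(\sigma_y)\) is continuous and positive
  at~\(x\), and~\(\mu\) is uniformly Lipschitz on the balls above.
  So \(\mu\ge\mu(\xi_1)/2\) on the \(\rho_0\)-balls for \(y\in Y\) if
  \(\rho_0<1/4\) and~\(Y\) are small enough.  This proves (1)
  and~(2).

  The functions \(T(z_y)-\sigma_y\) are the restrictions of one
  element of \(C_0(\rg^{-1}(Y),W)\), which vanishes over~\(x\) by
  Lemma~\ref{lem:linearisation}.  So their norms tend to~\(0\)
  by~\eqref{eq:usc}.  Differentiating~\eqref{eq:T} shows that
  \[
  \bigl((DT(z_y)-T_y^0)(\eta,u)\bigr)(h)
  =\int k_1(g,h)\eta(g)\,d\lambda^y(g)+k_2(h)u
  \]
  for continuous, compactly supported, matrix-valued functions
  \(k_1\) on \(\rg^{-1}(Y)\times_Y\rg^{-1}(Y)\) and \(k_2\) on
  \(\rg^{-1}(Y)\).  For \(y=x\), this operator is zero by
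  Lemma~\ref{lem:linearisation}.  Since~\(\lambda^x\) has full
  support, \(k_1\) and~\(k_2\) vanish over~\(x\).  Now~\eqref{eq:usc}
  shows that their suprema over~\(y\) tend to~\(0\) for \(y\to x\).
  Hence so does the operator norm.
\end{proof}

\begin{proposition}
  \label{pro:solutions}
  There are a compact neighbourhood~\(Y\) of~\(x\) with
  interior~\(U\), an open ball \(B\subseteq\R^n\) around~\(0\) and a
  smooth map \(z\colon B\to\mathcal E_Y\) with the following property.
  Let \(z(y,p)\in E_y\times\R^n\) be the restriction of~\(z(p)\).
  Then \((y,p)\mapsto z(y,p)\) is a homeomorphism from \(U\times B\)
  onto an open neighbourhood~\(M_0\) of~\(m_0\) in~\(Z\).  Its inverse
  maps \((\xi,t)\) with \(\xi\in E_y\) to \((y,\ell\xi)\).
\end{proposition}

\begin{proof}
  Let \(\Psi(\xi,t)\defeq(\xi-T(\xi,t),\ell\xi)\).  We want to solve
  \(\Psi(z)=(0,p)\) near~\(z_y\).  By Lemma~\ref{lem:estimates},
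  \(\norm{\Psi(z_y)}\) and \(\norm{D\Psi(z_y)-\Psi^0_y}\) tend
  to~\(0\) for \(y\to x\), where
  \(\Psi^0_y(\eta,u)\defeq(\eta-J_y(\Lambda_y\eta+u),\ell\eta)\).
  Define uniformly bounded operators on \(E_y\times\R^n\) by
  \[
  \Theta_y(\zeta,q)\defeq
  \bigl(\zeta+J_y(q-\ell\zeta),\,-\Lambda_y\zeta\bigr).
  \]
  With \(v\defeq\Lambda_y\eta+u\), we compute
  \[
  \Theta_y\Psi^0_y(\eta,u)-(\eta,u)
  =\bigl(J_y(\ell J_y-1)v,\,(\Lambda_yJ_y-1)v\bigr).
  \]
  Hence \(\norm{1-\Theta_yD\Psi(z_y)}\to0\) for \(y\to x\).  The
  operator~\(\Theta_y\) is injective for~\(y\) near~\(x\).  Indeed,
  \(\Theta_y(\zeta,q)=0\) implies
  \(\Lambda_yJ_y(q-\ell\zeta)=0\); since \(\Lambda_yJ_y\) is
  invertible, we get \(q=\ell\zeta\), and then \(\zeta=0\) and
  \(q=0\).  So the solutions of \(\Psi(z)=(0,p)\) are the fixed points
  of
  \[
  \Phi_{y,p}(z)\defeq z-\Theta_y\bigl(\Psi(z)-(0,p)\bigr).
  \]

  The second derivatives of~\(\Psi\) are uniformly bounded.  So there
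  are \(0<\rho<\rho_0\) and~\(Y\) such that
  \(\norm{D\Phi_{y,p}}\le1/2\) on the closed \(\rho\)-ball
  around~\(z_y\) for all \(y\in Y\).  Shrink~\(Y\) further and
  choose~\(B\) such that \(\norm{\Phi_{y,p}(z_y)-z_y}\le\rho/4\) for
  \(y\in Y\), \(p\in B\).  Then \(\Phi_{y,p}\) is a contraction of the
  closed \(\rho\)-ball into itself.  It has a unique fixed point
  \(z(y,p)\) there, and \(\norm{z(y,p)-z_y}\le\rho/2\).

  By Lemma~\ref{lem:estimates}.(2), the maps~\(\Phi_{y,p}\) for
  \(y\in Y\) combine to a contraction of the closed \(\rho\)-ball
  around \((\sigma,0)\) in~\(\mathcal E_Y\) into itself, which is
  jointly smooth in its argument and in~\(p\).  Its fixed
  point~\(z(p)\) restricts to \(z(y,p)\) by uniqueness.  So it lies in
  the interior of the ball, and it depends smoothly on~\(p\) by the
  Implicit Function Theorem in Banach spaces.  In particular,
  \((y,p)\mapsto z(y,p)\) is a continuous map to \(E\times\R^n\).  The
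  image of \(U\times B\) is
  \[
  M_0\defeq\{(\xi,t)\in Z\mid\xi\in E_y,\ y\in U,\
  \norm{(\xi,t)-z_y}<\rho,\ \ell\xi\in B\}.
  \]
  This is open in~\(Z\) and contains \(m_0=z_x\).  The inverse map is
  as stated, and it is continuous.
\end{proof}

\subsection{The family of solutions}

\begin{proof}[Proof of Theorem~\textup{\ref{the:existence}}]
  Let \(M\defeq\Gr\cdot M_0\subseteq Z\).  This is a Hausdorff
  topological space with a continuous \(\Gr\)-action.  We cannot
  simply translate the chart on~\(M_0\) because~\(\Gr\) need not have
  local bisections.  Instead, we apply Lemma~\ref{lem:descent} to the
  open map \(\rg\colon Y'\to\Gr^0\) with \(Y'\defeq\s^{-1}(U)\), and
  to
  \[
  X'\defeq\{(g,m)\in Y'\times_{\rg,\Gr^0,\rg}M\mid g^{-1}m\in M_0\}.
  \]
  This is an open subset that maps onto~\(M\).  We make it a family
  over~\(Y'\) through the homeomorphism \(Y'\times B\to X'\),
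  \((g,p)\mapsto(g,g\cdot z(\s(g),p))\).

  Let \(\zeta_p\in C_0(\rg^{-1}(Y),W)\) be the first component
  of~\(z(p)\).  For \(\psi\in C_c(\Gr^1,\Hom(W,\R^n))\), consider the
  continuous function \((\xi,t)\mapsto\int\psi\,\xi\,d\lambda\)
  on~\(M\).  Its pull-back to \(Y'\times B\) is
  \[
  (g,p)\mapsto\int\psi(gh)\,\zeta_p(h)\,d\lambda^{\s(g)}(h).
  \]
  This is smooth because \(p\mapsto\zeta_p\) is a smooth map to a
  Banach space of continuous functions.  Fix \((g,p)\), let
  \(y\defeq\s(g)\), and let \(\partial\zeta(h)\colon\R^n\to W\) for
  \(h\in\Gr^y\) be the derivative of \(\zeta_p(h)\) with respect
  to~\(p\).  Since \(\zeta'_p(1_y)=p\) for all \(p\in B\), the map
  \(\partial\zeta(1_y)\) is injective.  Choose \(\chi\in C_c(\Gr^y)\)
  with \(\chi\ge0\) and \(\chi(1_y)>0\), and choose~\(\psi\) with
  \(\psi(gh)=\chi(h)\,\partial\zeta(h)^*\) for \(h\in\Gr^y\).  Then
  the derivative of our function at \((g,p)\) is
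  \(\int\chi(h)\,\partial\zeta(h)^*\partial\zeta(h)\,d\lambda^y(h)\),
  which is positive definite.  So Lemma~\ref{lem:descent} applies.  It
  makes~\(M\) a family of dimension~\(n\) over~\(\Gr^0\) such that
  \(\pr_2\colon X'\to M\) is smooth.

  By Remark~\ref{rem:smooth_local}, we may test the smoothness of the
  action on
  \(\Gr^1\times_{\Gr^0}X'\cong(\Gr^1\times_{\s,\Gr^0,\rg}Y')\times B\).
  There it is the composite of \((g_1,g_2,p)\mapsto(g_1g_2,p)\) with
  \(Y'\times B\cong X'\to M\), which is smooth.  Thus~\(M\) is a
  \(\Gr\)-manifold.  The action is proper by Lemma~\ref{lem:E} because
  \(\mu(\xi)>0\) implies \(\xi\neq0\).  The group~\(N\)
  fixes~\(\xi_1\).  Conversely, if \(g\in\Gr^x_x\) fixes~\(\xi_1\),
  then \(\xi_1(g)=\xi_1(1_x)=e\), so \(g\in N\) by~\eqref{eq:peak}.
\end{proof}

\section{The structure of locally compact groupoids}
\label{sec:structure}

We write \(\Stab(m)\) for the stabiliser of a point~\(m\).  For a
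proper action, stabilisers are compact and have the following
semicontinuity property:
\begin{equation}
  \label{eq:stabilisers}
  \parbox{.8\textwidth}{if \(m_i\to m_0\) and \(g_i\in\Stab(m_i)\),
    then a subsequence of \((g_i)\) converges to an element of
    \(\Stab(m_0)\).}
\end{equation}

\subsection{Groupoids with no small subgroups}

\begin{theorem}
  \label{the:Hilbert}
  For a groupoid~\(\Gr\) with Haar system, the following are
  equivalent:
  \begin{enumerate}
  \item \label{e:NSS} \(\Gr\) has no small subgroups;
  \item \label{e:acts} there is a free and proper \(\Gr\)-manifold
    with surjective anchor map;
  \item \label{e:smooth} \(\Gr\) is equivalent to a continuous family
    groupoid;
  \item \label{e:Euclidean} \(\Gr\) is equivalent to a locally
    Euclidean groupoid, and its isotropy groups are Lie groups.
  \end{enumerate}
  Assume these conditions and let \(d\in\N\).  The manifold
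  in~\ref{e:acts} or the groupoid in~\ref{e:smooth} may be chosen of
  dimension~\(d\) if and only if \(\dim\Gr^x_x\le d\) for all
  \(x\in\Gr^0\).
\end{theorem}

\begin{proof}
  Assume~\ref{e:NSS} and let \(x\in\Gr^0\).  Then~\(\Gr^x_x\) is a Lie
  group by Theorem~\ref{the:GY_groups}.  Theorem~\ref{the:existence}
  for \(H=\Gr^x_x\) and \(N=\{1_x\}\) gives a proper \(\Gr\)-manifold
  of dimension \(\dim\Gr^x_x\) and a point~\(m_0\) over~\(x\) with
  trivial stabiliser.  Let~\(V\) be an open neighbourhood of~\(1_x\)
  without non-trivial subgroups.  By~\eqref{eq:stabilisers}, all
  points in some open neighbourhood~\(O\) of~\(m_0\) have their
  stabiliser in~\(V\).  So~\(\Gr\) acts freely and properly on
  \(M(x)\defeq\Gr\cdot O\).  This set is open because \(\rg\)
  and~\(\s\) are open.  Countably many of the open sets \(\rg(M(x))\)
  cover~\(\Gr^0\).  The disjoint union of the corresponding \(M(x)\)
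  verifies~\ref{e:acts}.  If \(\dim\Gr^x_x\le d\) for all~\(x\), we
  first multiply \(M(x)\) by \(\R^{d-\dim\Gr^x_x}\) with the trivial
  action and get a manifold of dimension~\(d\).

  Corollary~\ref{cor:model} shows that \ref{e:acts}
  implies~\ref{e:smooth}, with the same dimension.  Both
  \ref{e:smooth} and~\ref{e:Euclidean} imply~\ref{e:NSS} by
  Proposition~\ref{pro:Euclidean_NSS} and
  Lemma~\ref{lem:NSS_invariant}.  And \ref{e:NSS} and~\ref{e:smooth}
  together imply~\ref{e:Euclidean}.

  If \ref{e:acts} or~\ref{e:smooth} holds with dimension~\(d\), then
  each~\(\Gr^x_x\) acts freely on a non-empty \(d\)-dimensional
  manifold.  So \(\dim\Gr^x_x\le d\) by invariance of domain.
\end{proof}

Equivalent groupoids with Haar systems have Morita equivalent
\(\textup{C}^*\)-algebras~\cite{MRW}.  So the
\(\textup{C}^*\)-algebra of a groupoid as in the theorem is Morita
equivalent to that of a continuous family groupoid.

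\begin{corollary}
  \label{cor:semicontinuous}
  If~\(\Gr\) has a Haar system and no small subgroups, then
  \(x\mapsto\dim\Gr^x_x\) is upper semicontinuous.
\end{corollary}

\begin{proof}
  For~\(y\) near~\(x\), the group~\(\Gr^y_y\) acts freely on a
  non-empty fibre of \(M(x)\), which has dimension \(\dim\Gr^x_x\).
\end{proof}

The case \(d=0\) of the theorem is the following topological
counterpart of a theorem of Crainic and Moerdijk on Lie
groupoids~\cite{Crainic-Moerdijk}.

\begin{corollary}
  \label{cor:etale}
  A groupoid with Haar system is equivalent to an \'etale groupoid if
  and only if it has discrete isotropy groups and no small subgroups.
  This applies, in particular, if all isotropy groups are trivial.
\end{corollary}

\begin{remark}
  Let~\(\Gr[K]\) be locally Euclidean.  An open subgroup
  of~\(\Gr[K]^y_y\) acts freely on the connected component of~\(1_y\)
  in the topological manifold~\(\Gr[K]^y\).  The Hilbert--Smith
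  conjecture asserts that a locally compact group that acts faithfully
  on a connected manifold is a Lie group.  So it makes the condition
  on isotropy groups in~\ref{e:Euclidean} redundant; for transitive
  groupoids, this is noted in~\cite{Razny:Generalization}.  A proof of
  the conjecture is announced in~\cite{OpenAI}.  Granting it, any
  locally Euclidean groupoid with Haar system is equivalent to a
  continuous family groupoid.  None of our other statements depends on
  this.
\end{remark}

\subsection{The Gleason--Yamabe Theorem}

A \emph{normal bundle of compact groups} in a groupoid~\(\Gr[H]\) is a
closed subset \(\Gr[N]=\bigsqcup_{y\in\Gr[H]^0}N_y\) of~\(\Gr[H]^1\),
where each~\(N_y\) is a subgroup of~\(\Gr[H]^y_y\), such that
\(hN_{\s(h)}h^{-1}=N_{\rg(h)}\) for all \(h\in\Gr[H]^1\) and the
projection \(\Gr[N]\to\Gr[H]^0\) is proper.  This projection is not
required to be open.  The quotient \(\Gr[H]/\Gr[N]\) has the same
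objects as~\(\Gr[H]\).  Its arrows are the cosets \(hN_{\s(h)}\), with
the quotient topology.

\begin{theorem}
  \label{the:Gleason-Yamabe}
  Let~\(\Gr\) be a groupoid with Haar system, \(x\in\Gr^0\), and
  let~\(V\) be a neighbourhood of~\(1_x\) in~\(\Gr^1\).  There are an
  open subgroupoid \(\Gr[H]\subseteq\Gr\) containing~\(1_x\) and a
  normal bundle of compact groups~\(\Gr[N]\) in~\(\Gr[H]\) with
  \(\Gr[N]\subseteq V\), such that \(\Gr[H]/\Gr[N]\) is a groupoid
  with Haar system and is equivalent to a continuous family groupoid.
  In particular, \(\Gr[H]/\Gr[N]\) has no small subgroups.
\end{theorem}

\begin{proof}
  We may assume that~\(V\) is open.  Theorem~\ref{the:GY_groups} gives
  \(N\subseteq H\subseteq\Gr^x_x\) with \(N\subseteq V\) to which
  Theorem~\ref{the:existence} applies.  Let \(M\) and~\(m_0\) be as
  there.  The orbit map from \(H/N\) to the fibre~\(M_x\) is an
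  injective map between \(n\)-dimensional manifolds.  So \(Hm_0\) is
  open in~\(M_x\).  Since~\(N\) is normal in~\(H\), it acts trivially
  on this neighbourhood of~\(m_0\).

  We first make the stabilisers locally constant along the fibres.
  Identify an open neighbourhood~\(O\) of~\(m_0\) with \(U\times B\)
  by a chart, where~\(B\) is a ball and \(m_0=(x,0)\).  For \(m\in O\)
  and \(g\in\Stab(m)\), the derivative of~\(g\) at~\(m\) is a matrix
  \(D(g,m)\).  It is continuous in \((g,m)\), and \(D(g,m_0)=1\) for
  \(g\in N\).  By~\eqref{eq:stabilisers}, we may shrink \(U\)
  and~\(B\) so that
  \[
  \Stab(m)\subseteq V\quad\text{and}\quad\norm{D(g,m)-1}<1/2
  \qquad\text{for all }m\in O,\ g\in\Stab(m).
  \]
  For fixed~\(m\), the matrices \(D(g,m)\) form a group.  This group
  is trivial because \(\norm{A^2-1}\ge\frac32\norm{A-1}\) if
  \(\norm{A-1}<1/2\).  The compact group \(\Stab(m)\) preserves a
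  Riemannian metric on~\(M_{\rg(m)}\), obtained by averaging.  An
  isometry that fixes a point and its tangent space is the identity on
  the connected component of that point.  So \(\Stab(m)\) acts
  trivially on the component of~\(m\) in its fibre.  This property is
  \(\Gr\)-invariant.  Replace~\(M\) by the open subset
  \(\Gr\cdot O\).  Then any two points in the same component of a
  fibre have the same stabiliser.

  For \(y\in U\), let~\(M'_y\) be the component of \((y,0)\)
  in~\(M_y\), and let \(M'\defeq\bigcup_{y\in U}M'_y\).  We claim
  that~\(M'\) is open.  Given \(m\in M'_y\), there are chart domains
  \(O_1,\dotsc,O_k\) with connected fibres such that \((y,0)\in O_1\),
  \(m\in O_k\) and \(y\in\rg(O_i\cap O_{i+1})\) for \(i<k\).  For
  all~\(v\) near~\(y\), we still have \((v,0)\in O_1\) and
  \(v\in\rg(O_i\cap O_{i+1})\), so the fibre of~\(O_k\) over~\(v\)
  lies in~\(M'\).  This proves the claim.

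  Let~\(\Gr[H]\) consist of the arrows~\(g\) with
  \(\rg(g),\s(g)\in U\) and \(gM'_{\s(g)}=M'_{\rg(g)}\).  This is a
  subgroupoid with object space~\(U\).  It is open because the last
  condition is equivalent to \(g\cdot(\s(g),0)\in M'\).  It acts
  properly on~\(M'\).  Let \(N_y\defeq\Stab(y,0)\subseteq V\).  This
  is the stabiliser of each point of~\(M'_y\).  So
  \(\Gr[N]\defeq\bigsqcup N_y\) is invariant under conjugation
  by~\(\Gr[H]\).  It is closed in~\(\Gr[H]^1\), and it is proper
  over~\(U\) by~\eqref{eq:stabilisers}.

  Let \(\Gr[Q]\defeq\Gr[H]/\Gr[N]\) and let
  \(\pi\colon\Gr[H]^1\to\Gr[Q]^1\) be the quotient map.  If
  \(A\subseteq\Gr[H]^1\) is closed and \(a_in_i\to h\) with
  \(a_i\in A\), \(n_i\in\Gr[N]\), then a subsequence of \((n_i)\)
  converges in~\(\Gr[N]\), so that \(h\in A\cdot\Gr[N]\).
  Thus~\(\pi\) is closed.  It has compact fibres, so it is a proper
  surjection.  Hence~\(\Gr[Q]^1\) is second countable, locally compact
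  and Hausdorff.  The range and source maps of~\(\Gr[Q]\) are open
  because their composites with~\(\pi\) are.  Proper surjections are
  quotient maps and are stable under pull-backs and composition.  So
  the multiplication and inversion of~\(\Gr[Q]\) and its action
  on~\(M'\) are continuous.  This action is free by construction,
  proper because that of~\(\Gr[H]\) is, and smooth by
  Remark~\ref{rem:smooth_local}.  The Haar system of~\(\Gr\) restricts
  to the open subgroupoid~\(\Gr[H]\), and its image under the proper
  surjection~\(\pi\) is a Haar system on~\(\Gr[Q]\).  Now apply
  Theorem~\ref{the:Hilbert} to \(\Gr[Q]\) and~\(M'\).
\end{proof}

\subsection{Principal bundles and bibundle functors}

Continuous homomorphisms between Lie groups are smooth, and free and
proper actions of Lie groups are locally trivial.  The following
theorem is the analogue for groupoids.  It shows that the two notions
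of principal bundle in \cite[Sections 9.2.4 and~9.2.6]{Meyer-Zhu}
agree for our smooth models.

\begin{theorem}
  \label{the:slice}
  Let~\(\Gr[K]\) be a continuous family groupoid that acts freely and
  properly on a space~\(P\).  Then \(P\to\Gr[K]\backslash P\) is a
  locally trivial principal bundle.  It is a family of manifolds in
  such a way that all \(\Gr[K]\)-maps between free and proper
  \(\Gr[K]\)-actions are smooth.
\end{theorem}

\begin{proof}
  Since~\(\Gr[K]\) has a Haar system,
  Proposition~\ref{pro:associated} applies with \(M=\Gr[K]^1\).  The
  map \([p,k]\mapsto k^{-1}p\) identifies
  \(\Gr[K]\backslash(P\times_{\Gr[K]^0}\Gr[K]^1)\) with~\(P\).  So
  \(P\to\Gr[K]\backslash P\) is a family.  Hence it has local sections
  through all points, and a principal bundle with local sections is
  locally trivial.  The composite of a \(\Gr[K]\)-map
  \(\varphi\colon P\to P'\) with \(P\times_{\Gr[K]^0}\Gr[K]^1\to P\)
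  is \((p,k)\mapsto k^{-1}\varphi(p)\).  This is smooth with~\(k\) as
  the fibre variable.  So~\(\varphi\) is smooth by
  Remark~\ref{rem:smooth_local}.
\end{proof}

In particular, a bibundle functor~\(X\) from any groupoid~\(\Gr\)
to~\(\Gr[K]\) is a \(\Gr\)-manifold, because the multiplication
\(\Gr^1\times_{\Gr^0}X\to X\) is a \(\Gr[K]\)-map.  So any two smooth
models of the same groupoid are related by an equivalence that is
locally trivial and smooth along the fibres of both anchor maps.

\begin{corollary}
  \label{cor:bicategories}
  Forgetting the smooth structure is an equivalence between the
  following bicategories:
  \begin{enumerate}
  \item continuous family groupoids, with the bibundle functors for
    the pretopology of locally split surjections of spaces;
  \item groupoids that admit a Haar system and have no small
    subgroups, with the bibundle functors for the pretopology of open
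    surjections of spaces.
  \end{enumerate}
\end{corollary}

\begin{proof}
  A locally trivial principal bundle for a groupoid with open range
  map has an open bundle projection.  Together with
  Theorem~\ref{the:slice}, this shows that both pretopologies give the
  same bibundle functors between continuous family groupoids.  The
  \(2\)-arrows are the equivariant maps in both cases, and the
  composition is given by the same orbit space
  \cite[Section~7.2]{Meyer-Zhu}.  By Theorem~\ref{the:Hilbert}, an
  object of the first bicategory is one of the second, and each object
  of the second is equivalent to one of the first.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Bundles of groups}

A \emph{bundle of groups} is a groupoid with \(\rg=\s\).  It always
has a Haar system because its range map is open
\cite[Lemma~1.3]{Renault}.  If the dimension does not jump, then there
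is no need to pass to an equivalent groupoid.  This solves Hilbert's
fifth problem with parameters:

\begin{proposition}
  \label{pro:bundles}
  Let~\(\Gr\) be a bundle of groups with no small subgroups whose
  fibres all have dimension~\(n\).  Then each object has an open
  neighbourhood~\(U\) such that the restriction~\(\Gr|_U\) is a
  continuous family groupoid.  In particular, \(\Gr^1\to\Gr^0\) is
  locally Euclidean and has local sections through all points.
\end{proposition}

\begin{proof}
  Theorem~\ref{the:Hilbert} gives a free and proper
  \(\Gr\)-manifold~\(M\) of dimension~\(n\) with surjective anchor
  map.  Choose a chart \(U\times B\subseteq M\) over the given object,
  with a ball~\(B\), and replace~\(M\) by \(\Gr\cdot(U\times B)\).
  For \(y\in U\), the orbit of \((y,0)\) is closed in~\(M_y\) by
  properness and open by invariance of domain.  So it contains
  \(\{y\}\times B\) and is all of~\(M_y\).  Hence
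  \(g\mapsto g\cdot(\s(g),0)\) is an equivariant, continuous, proper
  bijection \(\rg^{-1}(U)\to M\).  Transport the family structure
  along this homeomorphism.
\end{proof}

The next two examples have the object space
\(X\defeq\{0\}\cup\{1/k\mid k\ge1\}\).

\begin{example}
  Let \(\Gr^1\subseteq X\times\R\) have the fibre~\(y\Z\) over
  \(y\neq0\) and the fibre~\(\R\) over~\(0\).  This bundle of groups
  has no small subgroups, but it is not locally Euclidean.  So the
  assumption on dimensions in Proposition~\ref{pro:bundles} is needed.
  The translation action on \(X\times\R\) is free and proper.  The
  resulting smooth model is the transformation groupoid of a flow,
  whose orbits are the circles \(\R/y\Z\) and a fixed point to which
  they converge.  Over \(y\neq0\), the manifold fills the gaps in the
  discrete group~\(y\Z\).  Here this is easy because all fibres are
  given as subgroups of one Lie group.  Theorem~\ref{the:existence}
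  achieves the same without any ambient group.
\end{example}

\begin{example}
  Let~\(\Gr\) have the fibre~\(\Z/2\) over \(y\neq0\) and the trivial
  fibre over~\(0\), and topologise~\(\Gr^1\) as the one-point
  compactification of the discrete set \(\Gr^1\setminus\{1_0\}\).
  This is a compact groupoid with finite isotropy groups, and the
  normalised counting measures form a Haar system.  Any neighbourhood
  of~\(1_0\) contains a copy of~\(\Z/2\).  So~\(\Gr\) is not
  equivalent to a locally Euclidean groupoid.  In
  Theorem~\ref{the:Gleason-Yamabe} for \(x=0\), the bundle~\(\Gr[N]\)
  must be non-trivial, although~\(\Gr^0_0\) is trivial.
\end{example}

\subsection{Transformation groupoids and pair groupoids}

\begin{example}
  Let a second countable, locally compact group~\(\Gamma\) act on a
  space~\(X\).  The transformation groupoid has a Haar system.  It has
  no small subgroups if and only if each \(x\in X\) has a
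  neighbourhood~\(U\) for which there is a neighbourhood~\(V\)
  of~\(1\) in~\(\Gamma\) such that no non-trivial subgroup contained
  in~\(V\) fixes a point of~\(U\).  If this holds and all stabilisers
  have dimension at most~\(d\), then \(\Gamma\ltimes X\) is equivalent
  to a continuous family groupoid of dimension~\(d\).  The
  group~\(\Gamma\) itself may be infinite-dimensional or totally
  disconnected.  Any free action gives a groupoid that is equivalent
  to an \'etale one.
\end{example}

\begin{example}
  As observed in~\cite{Razny:Generalization}, the pair groupoid of a
  topological manifold without smooth structure is locally Euclidean,
  but its range fibres cannot be made smooth.  It is equivalent to a
  point.  So we cannot replace equivalence by isomorphism in
  Theorem~\ref{the:Hilbert}, even for locally Euclidean groupoids with
  trivial isotropy.
\end{example}

\end{document}
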